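# The number of multiplicative relations among singular moduli

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We determine, up to an $\epsilon$ in the exponent, how many independent multiplicative relations can hold among $N$ singular moduli. The lengths of the relations are unrestricted.

The imaginary quadratic order of discriminant $\Delta$ is the endomorphism ring of $h(\Delta)$ complex elliptic curves. Their $j$-invariants are the *singular moduli* of discriminant $\Delta$, and they form a Galois orbit $J_\Delta$.

**1.1. Definition.** For a finite set $A$ of non-zero algebraic numbers, $\operatorname{rel}(A)$ is the rank of the lattice of $(a_\sigma)\in\mathbb Z^A$ with $\prod\sigma^{a_\sigma}=1$. Following [19], a tuple of distinct non-zero singular moduli is *singular-dependent* if its entries form a minimal set with $\operatorname{rel}>0$.

**1.2. Theorem.** *Let $\epsilon>0$. Every set $A$ of $N$ non-zero singular moduli satisfies*
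$$\operatorname{rel}(A)\ll_\epsilon N^{2/3+\epsilon}.$$
*The exponent $2/3$ cannot be lowered.*

Thus a subgroup of $\mathbb C^\times$ of rank $r\ge1$ contains at most $r+O_\epsilon(r^{2/3+\epsilon})$ singular moduli. Away from one CM field we prove more. Recall that $h(\Delta)=|\Delta|^{1/2+o(1)}$.

**1.3. Theorem.** *Let $\epsilon>0$. There is a multiplicatively independent set which, for every $\Delta$ not of the form $-3f^2$, contains all but $O_\epsilon(|\Delta|^\epsilon)$ elements of $J_\Delta$.*

**1.4. Corollary.** *Suppose a singular-dependent tuple, of any length, has exactly $r$ entries whose discriminant $\Delta$ is largest in absolute value. Then $|\Delta|\ll_\epsilon r^{10+\epsilon}$. If $\Delta$ is not of the form $-3f^2$, then $|\Delta|\ll_\epsilon r^{4+\epsilon}$.*

Pila and Tsimerman [19, Theorem 1.2] proved that the singular-dependent tuples of each fixed length are finite in number. Corollary 1.4 contains their theorem and removes the bound on the length. For instance, the numbers $j(\sqrt{-n})$ with $n$ beyond some absolute constant are multiplicatively independent. Riffaut [21] and Bilu–Gun–Tron [2] made the result of [19] explicit for lengths 2 and 3. Fowler [8] and Aslanyan–Eterović–Fowler [1] extended it to other modular functions and to differences, again for fixed length.

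Our method is to find prime factors which a singular modulus does not share with the other members of a relation. It starts from the work of Gross–Zagier [11], which also underlies Li's generalisation [14] of the theorem that no singular modulus is a unit [3]. The primes are produced by Iwaniec's half-dimensional sieve and switching argument [13], combined with the large sieve for quadratic roots of Fouvry–Iwaniec [7] (see also Merikoski [16]).

One input is a recent preprint: the theorem that Dirichlet $L$-functions have no zeros in $\operatorname{Re}s>7/8$ ([17]; see also [15]). It is applied only in §5, where any fixed zero-free half-plane would serve.

The algebraic preparations occupy §2 and §3, and the analytic ones §4 and §5. Theorem 1.3 is proved in §6. The field $\mathbb Q(\sqrt{-3})$ needs a different argument, given in §7. Theorem 1.2 and the corollary follow in §8.

## 2. The Galois setting

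Throughout, $\Delta=Df^2<-3$, where $D$ is the discriminant of the CM field $K$ and $f$ is the conductor. The letters $p,q$ denote primes, $c\sim C$ means $C\le c<2C$, and $e(x)=\exp(2\pi ix)$. Bounds of the form $X^{o(1)}$ are uniform in everything except the small parameters $\epsilon,\delta,\kappa,\eta$. For a finite set $S$ of discriminants put $J_S=\bigcup_{\Delta\in S}J_\Delta$.

The class group $C_\Delta$ is a quotient of $G_K=\operatorname{Gal}(\overline{\mathbb Q}/K)$ and acts simply transitively on $J_\Delta$ (see [5]). We regard its characters as characters of $G_K$. Each has a conductor $c(\chi)$, with $\chi\in\widehat C_{Df^2}$ if and only if $c(\chi)\mid f$. By genus theory, $|\Delta|^{o(1)}$ of the characters are real. Summing class numbers over the divisors of $f$ gives
$$\#\{\chi\in\widehat C_\Delta:c(\chi)\le y\}\le |D|^{1/2}y\,|\Delta|^{o(1)}.\tag{2.1}$$

Write $[\sigma]$ for the image of $\sigma$ in the vector space $\overline{\mathbb Q}^\times\otimes\mathbb C$. Choose $\sigma_\Delta\in J_\Delta$ and put
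$$u_{\Delta,\chi}=\sum_{g\in C_\Delta}\chi(g)[g\sigma_\Delta].$$
Then $\operatorname{rel}(J_S)$ is the dimension of the space of linear relations among the $u_{\Delta,\chi}$ with $\Delta\in S$, $\chi\in\widehat C_\Delta$.

**2.1. Lemma.** *A linear relation among the $u_{\Delta,\chi}$ remains valid if we keep only the terms belonging to one field $K$ and one non-real $\chi$. If only one field occurs, the same holds for real $\chi$.*

**Proof.** The group $G_K$ acts on $u_{\Delta,\chi}$ by $\bar\chi$, which gives the second assertion. Ring class fields are generalised dihedral over $\mathbb Q$. So for non-real $\chi$ the vector $u_{\Delta,\chi}$ lies in the isotypic component of the irreducible representation $\operatorname{Ind}_K^{\mathbb Q}\chi$, whose determinant is the quadratic character of $K$. For real $\chi$ it lies in a sum of one-dimensional representations. Project first to an isotypic component and then to a $G_K$-eigenspace. ∎

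The next lemma reduces Theorem 1.2 to unions of Galois orbits.

**2.2. Lemma.** *Let $0<\vartheta\le1$. If $\operatorname{rel}(J_S)\le C|J_S|^\vartheta$ for all $S$, then $\operatorname{rel}(A)\le C|A|^\vartheta$ for every finite set $A$ of non-zero singular moduli.*

**Proof.** Order the discriminants $\Delta_1,\dots,\Delta_k$ occurring in $A$ so that the densities $\alpha_i=|A\cap J_{\Delta_i}|/h(\Delta_i)$ are non-increasing, and put $\alpha_{k+1}=0$. Let $H_i$ and $r_i$ be the cardinality and the value of $\operatorname{rel}$ for $J_{\Delta_1}\cup\dots\cup J_{\Delta_i}$, with $r_0=0$.

Restricting the complexified relations on this union to $J_{\Delta_i}$ gives a Galois-stable space of functions of dimension $r_i-r_{i-1}$. By transitivity, the orthogonal projection onto it has constant diagonal. The projection onto any subspace has no larger diagonal entries. Taking traces, the subspace of functions supported in $A$ has dimension at most $\alpha_i(r_i-r_{i-1})$. Hence
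$$\operatorname{rel}(A)\le\sum\alpha_i(r_i-r_{i-1})\le C\sum(\alpha_i-\alpha_{i+1})H_i^\vartheta\le C|A|^\vartheta.$$
The last step is concavity, since $\sum(\alpha_i-\alpha_{i+1})H_i=|A|$ and $\alpha_1\le1$. ∎

## 3. Prime factors of singular moduli

Let $\theta=\sqrt{-3}$ and $\mathcal O=\mathbb Z[(1+\theta)/2]$, with norm $\mathrm N$. The unqualified words *split* and *inert* refer to $\mathcal O$. Put $d=-3\Delta$. For each inert $p\ge5$ fix a valuation $v_p$ of $\overline{\mathbb Q}$ with $v_p(p)=1$, and extend it linearly to $\overline{\mathbb Q}^\times\otimes\mathbb C$.

Let $E_0$ be the curve $y^2=x^3+1$. Its reduction at $p$ is supersingular, with endomorphism ring
$$R=\{\theta^{-1}(\alpha+\beta F):\alpha,\beta\in\mathcal O,\ \alpha\equiv\beta\bmod\theta\}.$$
Here $F$ is the Frobenius up to sign, $F^2=-p$, $F\alpha=\bar\alpha F$ and $R^\times=\mathcal O^\times$. The embeddings in $R$ of the order of discriminant $\Delta$ are therefore given by
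$$\sqrt\Delta\mapsto\xi=\theta^{-1}(x+2\beta F),\qquad x\in\mathbb Z,\quad x^2+4p\,\mathrm N\beta=d,\quad x\equiv2\beta\bmod\theta.\tag{3.1}$$

We use two standard facts, valid for $p\nmid\Delta$ (see [11, §§2–3] and [10]).

1. By Deuring's lifting theorem, reduction identifies $\{\sigma\in J_\Delta:v_p(\sigma)>0\}$ with the $R^\times$-conjugacy classes of optimal embeddings for which $\xi$ acts on the tangent space as a fixed square root of $\Delta$. This condition prescribes $x\bmod p$. The identification is compatible with quotients by ideals prime to $p\Delta$.
2. For such $\sigma$ we have $v_p(\sigma)=3k$, where $k$ is the largest integer for which the embedding lands in $\mathcal O+p^{k-1}R$.

Suppose $m$ is squarefree and $(\Delta/q)=1$ for all $q\mid m$. Let $\mathfrak q$ be either prime of the order above $q$, and put
$$\Pi_\chi(m)=\prod_{q\mid m}\bigl(1+\operatorname{Re}\chi(\mathfrak q)\bigr).$$

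**3.1. Lemma.** *Let $p\ge5$ be inert.*

1. *If $v_p(\sigma)>0$ for some $\sigma\in J_\Delta$, then $x^2\equiv d\pmod{4p}$ has a solution with $x^2\le d$. If also $p\nmid\Delta$ and $p^3>d$, then $v_p(\sigma)=3$.*
2. *Suppose $p^3>d$ and $d-x^2=4\ell pm$, where $\ell\in\{1,4\}$, $m$ is a squarefree product of split primes, and $(\ell pm,d)=1$. Suppose $\pm x$ are the only solutions of the congruence whose squares are less than $d$. Then*
$$|v_p(u_{\Delta,\chi})|^2=9\cdot2^{\omega(m)}\,\Pi_\chi(m).$$

**Proof.** Reduction of endomorphisms gives a solution of (3.1). If $p\nmid\Delta$, then $\beta\ne0$ by optimality. So $p^3>d$ forces $p\nmid\beta$, and $k=1$. This proves 1.

In 2, the equation shows that the primes dividing $m$ split in $K$. The tangent condition fixes the sign of $x$. Every embedding with this $x$ is optimal, because $(\mathrm N\beta,\Delta)=1$. Conjugation by units multiplies $\beta$ by the cube roots of unity, and since $3\nmid x$ the congruence in (3.1) fixes its sign. Hence the $\sigma$ with $v_p(\sigma)>0$ correspond to the ideals $(\beta)$ of norm $\ell m$.

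Let $\pi\mid\beta$ have norm $q\mid m$. Replacing $\beta$ by $\beta\bar\pi/\pi$ replaces $\xi$ by $\bar\pi\xi\bar\pi^{-1}$. On $\ker\bar\pi$ the map $\beta F=F\bar\beta$ vanishes, so $\xi$ acts there as $x/\theta$. Thus $\ker\bar\pi$ is the kernel of a prime $\mathfrak q\mid q$ depending only on $x$ and $\pi$, and the replacement moves $\sigma$ by the class of $\mathfrak q$. Therefore $|v_p(u_{\Delta,\chi})|=3\prod_{q\mid m}|1+\chi(\mathfrak q)|$. ∎

**3.2. Lemma.** *Let $\eta>0$ and $X\asymp|\Delta|^{1/2}$. Consider a non-empty finite family of squarefree integers $m\le X$ whose prime factors satisfy $q\ge X^\eta$ and $(\Delta/q)=1$. Suppose that, for every $a$, the proportion divisible by $a$ is at most $(\log X)^4/a$. Then the mean of $\Pi_\chi(m)$ over the family is at least $1/2$ for all but $X^{o(1)}$ characters $\chi\in\widehat C_\Delta$.*

**Proof.** The mean is $1+P(\chi)$, where $P(\chi)=\sum b(\mathfrak a)\chi(\mathfrak a)$ runs over ideals with $X^\eta\le\mathrm N\mathfrak a\le X$, and $0\le b(\mathfrak a)\le(\log X)^4/\mathrm N\mathfrak a$. Let $k=\lceil2/\eta\rceil$. Then $P^k$ is supported on norms in $[X^2,X^k]$ and has coefficients at most $X^{o(1)}/\mathrm N\mathfrak a$.

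Counting the values of a reduced form shows that a class contains $\ll y/X$ ideals of norm at most $y$, provided $y\ge X^2$. So the coefficients of $P^k$ in any one class sum to at most $X^{-1+o(1)}$. By Parseval,
$$\sum_\chi|P(\chi)|^{2k}\le h(\Delta)^2X^{-2+o(1)}=X^{o(1)}.$$
This bounds the number of $\chi$ with $|P(\chi)|>1/2$. ∎

We call the excluded characters *exceptional* for the family.

## 4. Arithmetic estimates

**Dirichlet $L$-functions**

By [17], no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$. For a non-principal character $\psi\bmod k$ the standard consequences are
$$\sum_{w\le q<w'}\frac{\psi(q)}q\ll w^{-1/9}\log^2k,\qquad L(s,\psi)\ll_\epsilon(k|s|)^\epsilon\quad(\operatorname{Re}s\ge9/10).\tag{4.1}$$

**Primes in short intervals**

By Perelli–Pintz–Salerno [18], for $X^{2/3}\le B\le X\le y\le6X$ and any $\epsilon,A>0$,
$$\sum_{k\le BX^{-1/2-\epsilon}}\ \max_{(a,k)=1}\Bigl|\sum_{\substack{y\le p<y+B\\p\equiv a\ (k)}}\log p-\frac B{\varphi(k)}\Bigr|\ll_{\epsilon,A}\frac B{(\log X)^A}.\tag{4.2}$$

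**Sieve weights**

Given $X,\eta,z$, let $\mathcal P$ consist of the primes $5\le q<X^\eta$ and the inert primes $X^\eta\le q<z$.

**4.1. Lemma.** *For each $0<\kappa<1/100$ there is $\eta\in(0,\kappa)$ such that the following holds for large $X$ and $X^{1/4}\le z\le X^2$. There are weights $|\lambda_c|\le3$, supported on squarefree products $c\le zX^{2\kappa}$ of primes in $\mathcal P$, such that $\sum_{c\mid n}\lambda_c$ is at most the indicator that $n$ has no prime factor in $\mathcal P$. Moreover*
$$\sum\lambda_cg(c)\gg\sqrt\kappa\,V,\qquad V=\prod_{q\in\mathcal P}(1-g(q)),$$
*with an absolute implied constant, for every multiplicative $g$ with $0\le g(q)\le2/q$ and*
$$\sum_{\substack{w\le q<w'\\q\ \mathrm{inert}}}g(q)\le\frac12\log\frac{\log w'}{\log w}+O\Bigl(\frac1{\log w}\Bigr)\qquad(X^\eta\le w<w').\tag{4.3}$$

**Proof.** Write $V=V_0V_1$, separating the primes below $X^\eta$ from the rest. For the former take weights $\alpha^\pm$ of level $X^\kappa$ from the fundamental lemma [9, Chapter 6]. Their main terms are $V_0(1+O(e^{-\kappa/\eta}))$.

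For the latter take the half-dimensional weights $\beta^\pm$ of level $zX^\kappa=z^u$, so that $1+\kappa/2\le u\le2$. By [9, Theorem 11.13 and §14.2], the upper main term is $O(V_1)$ and the lower one is at least
$$V_1\Bigl(\sqrt{\frac{e^{\gamma_0}}{\pi u}}\int_1^u\frac{dt}{\sqrt{t(t-1)}}-o(1)\Bigr)\gg\sqrt\kappa\,V_1,$$
where $\gamma_0$ is Euler's constant. As in the vector sieve [4], $\lambda=\alpha^+*\beta^--(\alpha^+-\alpha^-)*\beta^+$ is a lower bound sieve. It has the required main term once $\eta$ is small enough. ∎

**Roots of quadratic congruences**

Put $\rho_h(c;d)=\sum_{y\bmod c,\ y^2\equiv d}e(hy/c)$. If $c_0\mid f$ is squarefree and $(c_1,f)=1$, the Chinese remainder theorem gives
$$\rho_h(c_0c_1;df^2)=\rho_{hf/c_0}(c_1;d).\tag{4.4}$$

**4.2. Lemma.** *Let $d$ be a positive non-square integer, $L>0$ and $\alpha\in\mathbb R$. There are $\ll_\epsilon d^{1/2+\epsilon}$ pairs $(c,y)\in\mathbb Z^2$ with $c\sim L$, $y^2\equiv d\pmod c$ and $|y/c-\alpha|\le\sqrt d/L$.*

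**Proof.** The integral form $c(u+yv/c)^2-dv^2/c$ is bounded in absolute value by $5Q$, where $Q=L(u+\alpha v)^2+dv^2/L$. Choose a basis of $\mathbb Z^2$ with $Q(e_1)Q(e_2)\ll d$. In this basis the form has coefficients $(A,2B,C)$ with $B\ll\sqrt d$ and $AC=B^2-d\ne0$. Now apply the divisor bound. ∎

**4.3. Lemma.** *There is an absolute $\gamma\in(0,1/10)$ with the following property. Let $d>1$ be a fundamental discriminant, $h,k,L\ge1$ and $U\ge L+h\sqrt d$. Let $\phi$ be smooth and supported in $[1/2,4]$, with $\phi,\phi',\phi''\ll1$. Then*
$$\sum_{k\mid c}\phi(c/L)\rho_h(c;d)\ll kU^{1-\gamma}.$$

**Proof.** If $L\le U^{9/10}$, use $|\rho_h(c;d)|\ll c^\epsilon$. Otherwise, Duke–Friedlander–Iwaniec [6, Theorem 1.1] bound the sum by
$$\ll h^{1/4}(L+h\sqrt d)^{3/4}d^{1/8-1/1332}\le Ud^{-1/1332},$$
which suffices if $d\ge U^{1/100}$. In the remaining case we follow Hooley [12].

Call an integral form $(A,2B,C)$ with $B^2-AC=d$ *reduced* if $A,C>0$ and $2B>A+C$. Then $A+2B+C\le4d$, so there are $O(d^2)$ reduced forms. By the decomposition of the positive cone of an indefinite form into unimodular cones [22, §§13–14], the pairs $(c,y\bmod c)$ with $c>0$ and $y^2\equiv d\pmod c$ correspond bijectively to reduced forms together with coprime integers $r\ge1$, $s\ge0$. Explicitly, if $rs'-sr'=1$, then
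$$c=Ar^2+2Brs+Cs^2,\qquad y=Arr'+B(rs'+sr')+Css'.$$

Suppose $r\le s$; the other range is symmetric. Then $s\ll\sqrt L$ and
$$\frac yc\equiv\frac{\bar r}s-\frac{Ar+Bs}{sc}\pmod1,\qquad r\bar r\equiv1\bmod s.$$
As a function of $r$, the last fraction has total variation $O(d/L)$. Fix $s$ and the class of $r$ modulo $k$. Partial summation and Weil's bound for incomplete Kloosterman sums bound the sum over $r$ by $O((1+hd/L)(h,s)^{1/2}s^{1/2+\epsilon})$. The total is $\ll kd^3U^{1+\epsilon}L^{-1/4}\ll kU^{9/10}$. ∎

## 5. Large prime factors

In this section and the next, $K\ne\mathbb Q(\sqrt{-3})$. Thus $d=d_1f^2$, where $d_1=3|D|$ is not a square. The *scale* of $f$ is the power of two $X$ with $X\le\sqrt d<2X$.

Given $\kappa,\eta$ and a positive integer $s$, let $T(f,s)$ be the set of integers $x\in[X/4,X/2]$ such that
$$d-x^2=4\ell pm,\qquad\ell\in\{1,4\},\qquad(\ell pm,d)=1,$$
where $p>sX^{1+\kappa}$ is inert and $m$ is a squarefree product of split primes $\ge X^\eta$. Since $p>\sqrt d$ for large $X$, part 2 of Lemma 3.1 applies to these $x$.

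**5.1. Proposition.** *For each $0<\delta<1$ there are $\kappa,\eta>0$ with the following property. If $X$ is large in terms of $\delta$ alone and $s\le X^{1-\delta}$, then among any $s$ conductors of scale $X$ for the field $K$ there is one with $|T(f,s)|\ge X/(\log X)^3$.*

We choose $\kappa$ at the end of the section and take $\eta$ from Lemma 4.1. Put $z=sX^{1-3\kappa}$ and $g(c)=\rho_0(c;d)/c$. This defines $\mathcal P$ and $V\gg(\log X)^{-2}$.

There is a class $x_0\bmod48$ on which $3\nmid x$ and $n=(d-x^2)/4\ell$ is an odd integer. If $d\equiv1\pmod8$, take $\ell=4$ and $x_0^2\equiv d-16\pmod{32}$; otherwise one can take $\ell=1$. On this class $n\equiv2\pmod3$, so $n$ has an odd number of inert prime factors, counted with multiplicity.

**5.2. Lemma.** *Among any $s$ conductors of scale $X$ there is one for which $\gg\sqrt\kappa\,XV$ integers $x\equiv x_0\pmod{48}$ in $[X/4,X/2]$ have $n$ free of primes in $\mathcal P$. The implied constant is absolute.*

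**Proof.** For $q\nmid6d$ we have $g(q)=(1+\psi(q))/q$, where $\psi$ is the character of $\mathbb Q(\sqrt d)$. Both $\psi$ and its product with the quadratic character modulo 3 are non-principal, of conductor $\ll X^2$. Also $d$ has $O(1/\eta)$ prime factors above $X^\eta$. So (4.1) gives (4.3).

Fix a non-zero smooth function $0\le w\le1$ supported in $[1/4,1/2]$. For $(c,6)=1$, Poisson summation gives
$$\sum_{\substack{x\equiv x_0\ (48)\\c\mid n}}w(x/X)=\sum_he\Bigl(\frac{hx_0\bar c}{48}\Bigr)\rho^*_h(c;d)\int w(48ct/X)e(-ht)\,dt.$$
Here $\rho^*_h(c;d)=\sum_{(48y)^2\equiv d\ (c)}e(hy/c)$, which also satisfies (4.4). Multiply by $\lambda_c$ and sum over $c$. The terms with $h=0$ contribute $\gg\sqrt\kappa\,XV$. Let $R(f)$ be the sum of the others. We claim that, for each fixed $x_0$,
$$\sum_{f\text{ of scale }X}|R(f)|^2\le X^{1+o(1)}\,zX^{2\kappa}=sX^{2-\kappa+o(1)}.\tag{5.1}$$
This suffices, since one of the $s$ conductors then has $|R(f)|\le X^{1-\kappa/3}$.

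Consider the points $y/c_1$ with $c_1\sim L$ and $(48y)^2\equiv d_1\pmod{c_1}$. By Lemma 4.2, an interval of length $\sqrt{d_1}/L$ contains $\ll d_1^{1/2+\epsilon}$ of them. The large sieve inequality therefore gives, for $Y\ge1$,
$$\sum_{|k|\le Y}\Bigl|\sum_{c_1,y}b(c_1,y)e(ky/c_1)\Bigr|^2\ll d_1^\epsilon\bigl(L+Y\sqrt{d_1}\bigr)\sum|b(c_1,y)|^2.\tag{5.2}$$

To prove (5.1) we may restrict $\lambda_c$ to $c\sim C$ and to one class modulo 48. The terms with $|h|>H=CX^{\epsilon-1}$ are negligible, and the integral is over $t\ll X/C$. Write $c=c_0c_1$ with $c_0=(c,f)$, apply (4.4), and remove the condition $(c_1,f)=1$ by Möbius inversion. By Cauchy's inequality, $|R(f)|^2$ is at most a negligible term plus
$$X^{o(1)}\frac{XH}C\int\sum_{0<|h|\le H}\ \sum_{c_0\mid f,\ j\mid f}\Bigl|\sum_{j\mid c_1}\lambda_{c_0c_1}w(48c_0c_1t/X)\,\rho^*_{hf/c_0}(c_1;d_1)\Bigr|^2dt.$$

Fix $c_0,j,t$. The integers $hf/c_0$ are $\ll CX^\epsilon/(c_0\sqrt{d_1})$, and each arises from $X^{o(1)}$ pairs $(h,f)$. The inner sum involves at most $X^{o(1)}C/(c_0j)$ pairs $(c_1,y)$. So (5.2) bounds the sum over $h$ and $f$ by $X^{O(\epsilon)}C^2/(c_0^2j)$. Summing over $c_0,j$ and integrating gives $X^{1+O(\epsilon)}C$. Since $C\le zX^{2\kappa}$, this proves (5.1). ∎

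**5.3. Lemma.** *Let $X^{\delta/2}\le M\le X^{1+\gamma/10}$. Consider the $x\in[X/4,X/2]$ with $d-x^2=4\ell pm$, where $p\ge z$, $m\sim M$, $(m,6d)=1$ and $m$ is free of primes in $\mathcal P$. For large $X$ their number is $\ll_\delta XV/\log X$, with an implied constant independent of $\kappa$ and $\eta$.*

**Proof.** Take fixed smooth majorants $w$ and $\phi$ of the intervals $[1/4,1/2]$ and $[1,2]$. Give the weight $w(x/X)\phi(m/M)$ to each pair $(x,m)$ with $m\mid d-x^2$ and $(m,6d)=1$. Let $a,b\le X$ be squarefree and prime to 6. The pairs with $a\mid m$ and $b\mid(d-x^2)/m$ have total weight
$$W(a,b)=\sum_{\substack{a\mid m\\(m,6d)=1}}\phi(m/M)\frac X{mb}\sum_h\widehat w\Bigl(\frac{hX}{mb}\Bigr)\rho_h(mb;d).$$

Among the $h\ne0$, only $|h|\le MbX^{\epsilon-1}$ matter. Write $d=d_0f_0^2$ with $d_0$ fundamental, and $b=b_0b_1$ with $b_0=(b,f_0)$. By (4.4), $\rho_h(mb;d)=\rho_{hf_0/b_0}(mb_1;d_0)$. Now remove the coprimality condition by Möbius inversion over $j\mid6d$. For $j\le X^{\gamma/2}$ use Lemma 4.3 with $k=\operatorname{lcm}(a,j)b_1$ and $U=3MbX^\epsilon$. For larger $j$ estimate trivially. These terms contribute
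$$\ll X^{O(\epsilon)}\bigl(abX^{\gamma/2}(Mb)^{1-\gamma}+MX^{-\gamma/2}\bigr)\ll ab^2X^{1-\gamma/3}.$$

For $h=0$, the Dirichlet series $\sum_m\rho_0(mb;d)b^{-1}m^{-s}$, taken over the same $m$, agrees with $\zeta(s)L(s,\psi)/\zeta(2s)$ apart from the Euler factors at $6abd$. By Mellin inversion and (4.1), we may move to the line $\operatorname{Re}s=9/10$. We obtain, with $\delta'=\min(\gamma/3,\delta/30)$,
$$W(a,b)=\mathcal X\prod_{q\mid ab}\pi_q+O(ab^2X^{1-\delta'}),\qquad\mathcal X\ll\frac X{\log X}\prod_{q<X,\ q\nmid6d}(1+g(q)).$$
Here $\mathcal X$ is independent of $a,b$, and the local factors are as follows. If $(d/q)=1$, then $\pi_q=2/(q+1)$ when $q$ divides just one of $a,b$, and $\pi_q=2/(q^2+q)$ when it divides both. If $q\mid d$ and $q\nmid a$, then $\pi_q=1/q$. Otherwise $\pi_q=0$.

At a prime $q\ge5$, sift out a pair if $q\mid(d-x^2)/m$, or if $q\in\mathcal P$ and $q\mid m$. By inclusion–exclusion, the pairs sifted out at every prime factor of a squarefree $k\le X$ have weight $\mathcal X\nu(k)+O(k^4X^{1-\delta'})$. The function $\nu$ is multiplicative, with $\nu(q)\le4/q$. We have $\nu(q)=2g(q)+O(q^{-2})$ if $q\in\mathcal P$ and $q\nmid d$, and $\nu(q)=g(q)+O(q^{-2})$ otherwise.

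The pairs to be counted survive at all primes below $z$. An upper bound sieve of level $X^{\delta'/10}$ shows that their number is
$$\ll_\delta\mathcal X\prod_{5\le q<X}(1-\nu(q))\ll\frac X{\log X}\prod_{q\in\mathcal P,\ q<X}(1-g(q))\ll\frac{XV}{\log X}.\qquad∎$$

**5.4. Proof of Proposition 5.1.** Take the conductor and the integers $x$ supplied by Lemma 5.2. Since $z^3>n$, each $n$ has exactly one inert prime factor. Thus $n=pm$ with $p\ge z$, and $m\le X^{1+3\kappa}$ is composed of split primes $\ge X^\eta$. Discard the $O_\eta(X^{1-\eta})$ values of $x$ for which $(n,d)>1$ or $m$ is not squarefree.

If $p\le sX^{1+\kappa}$, then $X^{1-\kappa}/s\ll m\le X^{1+3\kappa}/s$. For small $\kappa$, this range is covered by $O(\kappa\log X)$ dyadic intervals to which Lemma 5.3 applies. So these $x$ number $O_\delta(\kappa XV)$. Choose $\kappa$ so small that this is less than half the lower bound in Lemma 5.2. The remaining $x$ lie in $T(f,s)$, and there are $\gg\sqrt\kappa\,X(\log X)^{-2}$ of them. ∎

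## 6. Proof of Theorem 1.3

We first show that few of these primes are shared with another conductor.

**6.1. Lemma.** *Let $f$ have large scale $X$, let $f\nmid f'$, and put $d'=d_1f'^2$. The number of $x\in T(f,s)$ for which $v_p$ is non-zero on some element of $J_{Df'^2}$ is at most $X^{o(1)}\sqrt{d'}/(sX^\kappa)$.*

**Proof.** Write $f=ta$ and $f'=ta'$ with $(a,a')=1$, and put $d_2=d_1t^2$. By Lemma 3.1 there is $x'$ with $x'^2\equiv d'\pmod{4p}$ and $x'^2\le d'$. Then $(a'x)^2\equiv(ax')^2\pmod p$. After changing the sign of $x'$ if necessary,
$$a'x-ax'=pk,\qquad k\in\mathbb Z.$$
If $k=0$, then $a^2(d'-x'^2)/4=a'^2\ell pm$. As $(\ell pm,f)=1$, this gives $a=1$, contrary to $f\nmid f'$. So for $p\sim P$ we have $0<|k|\le2aa'\sqrt{d_2}/P$.

Fix integers $b,b'$ with $ab+a'b'=1$, and put $y=bx+b'x'$. Then $ay=x-b'pk$, whence
$$y^2\equiv d_2\pmod p,\qquad\Bigl|\frac yp+\frac{b'k}a\Bigr|\le\frac{\sqrt{d_2}}P.$$
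For each $k$, Lemma 4.2 leaves at most $X^{o(1)}\sqrt{d_2}$ pairs $(p,y)$, and $(k,p,y)$ determines $x$. So at most $X^{o(1)}\sqrt{dd'}/P$ values of $x$ have $p\sim P$. Now sum over dyadic $P\ge sX^{1+\kappa}$. ∎

**6.2. Proposition.** *Let $0<\delta<1$. For the discriminants not of the form $-3f^2$ there are sets $B_\Delta\subset\widehat C_\Delta$, containing the real characters and satisfying $|B_\Delta|\ll_\delta|\Delta|^\delta$, such that the family of all $u_{\Delta,\chi}$ with $\chi\notin B_\Delta$ is linearly independent.*

**Proof.** If the scale $X$ is below a large constant depending on $\delta$, put $B_\Delta=\widehat C_\Delta$. Otherwise let $B_\Delta$ consist of:

1. the real characters;
2. the characters with $\sqrt{d_1}\,c(\chi)\le2X^\delta$;
3. the exceptional characters for the family of $m$ attached to $T(f,s)$, for each power of two $s\le X^{1-\delta}$ with $|T(f,s)|\ge X/(\log X)^3$.

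Lemma 3.2 applies in 3, because $m\le X$ and a given $a$ divides $m$ for $O_\eta(X/a)$ values of $x$. Together with (2.1), it gives $|B_\Delta|\le X^{\delta+o(1)}$.

Suppose there is a relation. By Lemma 2.1 we may assume that it involves a single $K$ and a single $\chi$. Let $S$ be the set of conductors occurring with non-zero coefficient, and put $Z=\sqrt{d_1}\sum_{f\in S}f$. Let $S'$ be the set of elements of $S$ that are maximal under divisibility.

The divisors of $f$ sum to $O(f\log2f)$, so $\sqrt{d_1}\sum_{f\in S'}f\gg Z/\log Z$. Hence there are a scale $X$ and a power of two $s$ such that $S'$ has at least $s$ elements of scale $X$, and $sX\gg Z/(\log Z)^2$. These elements are multiples of $c(\chi)$, so $s\le X^{1-\delta}$ by 2. It follows that $Z\le sX^{1+o(1)}$.

By Proposition 5.1, some $f\in S'$ of scale $X$ has $|T(f,s)|\ge X/(\log X)^3$. Apply Lemma 6.1 to every other $f'\in S$. For all but
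$$X^{o(1)}Z/(sX^\kappa)\le X^{1-\kappa+o(1)}$$
of the $x\in T(f,s)$, the functional $v_p$ kills every term of the relation other than that of conductor $f$. It must then kill that term too, and so $\Pi_\chi(m)=0$ by Lemma 3.1. Since always $\Pi_\chi(m)\le2^{1/\eta}$, the mean of $\Pi_\chi(m)$ is less than $1/2$. Thus $\chi\in B_{Df^2}$ by 3, a contradiction. ∎

**6.3. Proof of Theorem 1.3.** For every finite set $S$ of the discriminants concerned, Proposition 6.2 shows that $J_S$ spans a space of dimension at least $\sum_{\Delta\in S}(h(\Delta)-|B_\Delta|)$. Rado's theorem [20] states that a finite list of finite sets of vectors has a linearly independent transversal if any $k$ of the sets span a space of dimension at least $k$. Apply it with $J_\Delta$ listed $h(\Delta)-|B_\Delta|$ times. This gives the required set for any finite collection of discriminants, and König's lemma gives it for all of them at once. ∎

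## 7. The field $\mathbb Q(\sqrt{-3})$

Now $\Delta=-3f^2$ with $f\ge2$, and we index $J$, $C$ and $u$ by conductors. Since $d=9f^2$ is a square, the large primes of §5 do not exist. We use instead the primes just below $3f$. In this section the *scale* of $f$ is the power of two $X$ with $f\sim X$.

For $B\le X$, let $T(f,B)$ be the set of inert $p$ such that $3f-p=\ell m\in[1,B]$, where $\ell\in\{1,4\}$ and $m$ is a squarefree product of split primes $\ge X^\eta$. Part 2 of Lemma 3.1 applies to these primes, with $x=2p-3f$.

**7.1. Lemma.** *There are absolute constants $\kappa,\eta>0$ such that the following holds for large $X$ and $X^{2/3}\le B\le X$. We have $|T(f,B)|\ge B/(\log X)^3$ for all but $O_\epsilon(X^{2+\epsilon}/B^2)$ conductors $f\sim X$. If $B\ge X^{1-\kappa}$, there are no exceptions.*

**Proof.** Take $\ell=1$ for even $f$ and $\ell=4$ for odd $f$. We sift the positive $b\le B$ with $b\equiv\ell\pmod{24}$ for which $p=3f-b$ is prime, with weight $\log p$. Then $p$ is inert, and $b/\ell\equiv1\pmod6$ has an even number of inert prime factors.

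Use Lemma 4.1 with $z=B^{1/2}X^{-4\kappa}$, with $g(q)=0$ for $q\mid f$, and with $g(q)=1/(q-1)$ otherwise. In terms of the Ramanujan sums $\mathfrak c_r(b)=\sum_{t\mid(r,b)}t\mu(r/t)$,
$$\sum_{c\mid b}\lambda_c=\sum_{r\le B^{1/2}X^{-2\kappa}}\gamma_r\mathfrak c_r(b),\qquad\gamma_r=\sum_{r\mid c}\frac{\lambda_c}c\ll\frac{\log X}r.$$

Put $Q=BX^{-1/2-\epsilon}$ with $\epsilon<\kappa$. In the part $r\le Q$, each condition $t\mid b$ has coefficient $O(\log^2X)$. So by (4.2) this part contributes
$$\frac B8\sum_{r\le Q}\gamma_r\prod_{q\mid r}(qg(q)-1)+O\bigl(B(\log X)^{-5}\bigr).$$
Extending the sum to all $r$ changes it by at most $X^{o(1)}/Q$, and turns it into $\sum\lambda_cg(c)$.

The part $r>Q$ is empty if $B\ge X^{1-\kappa}$. In general it defines a function on the positive $b\le B$ with $b\equiv\ell\pmod{24}$. By the spacing of Farey fractions, the terms $r\sim R$ contribute $\ll R^{-1}(B+R^2)\log^2X$ to its Fourier transform. The whole transform is therefore at most $BX^{o(1)}/Q$. By Parseval, the convolution of this function with the weighted primes up to $6X$ has sum of squares at most $B^2X^{1+o(1)}/Q^2$. Its absolute value at $3f$ thus exceeds $B(\log X)^{-5}$ for at most $X^{2+2\epsilon+o(1)}/B^2$ values of $f$.

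For every other $f$ we obtain $\gg\sqrt\kappa\,BV/\log X$ primes $p$ with $b$ free of primes in $\mathcal P$. If $b/\ell$ has an inert prime factor, then $b=\ell mq_1q_2$ with $z\le q_1\le q_2$, $q_1\le B^{1/2}$ and $m\le X^{8\kappa}$. For fixed $m$ and $q_1$, the upper bound sieve for two linear forms allows
$$\ll\frac f{\varphi(f)}\,\frac B{mq_1(\log X)^2}$$
values of $q_2$. Now $\sum1/q_1\ll\kappa$, and
$$\sum\frac1m\le\prod_{q<X,\ q\notin\mathcal P}\Bigl(1-\frac1q\Bigr)^{-1}\ll\frac{\varphi(f)}fV\log X.$$
So these $b$ number $O(\kappa BV/\log X)$, which is less than half the total for small $\kappa$. Finally, discard the $O(BX^{-\eta})$ values with $b/\ell$ not squarefree, and note that $V\gg1/\log X$. ∎

**7.2. Lemma.** *Let $1\le c\le B$ and $k\ne0$, and let $\zeta\in\mathcal O$ satisfy $\mathrm N\zeta\equiv1\pmod c$. There are $\ll_\epsilon B^{1+\epsilon}/c$ pairs $(\alpha,\alpha')\in\mathcal O^2$ with*
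$$\mathrm N\alpha,\ \mathrm N\alpha'\le B,\qquad\mathrm N\alpha'-\mathrm N\alpha=k,\qquad\alpha'\equiv\zeta\alpha\pmod c.$$

**Proof.** The congruence defines an $\mathcal O$-lattice of determinant $c$. In coordinates $u_1,u_2$ for a reduced basis, the size conditions give $|u_i|\le U_i$, where $U_2\le U_1$ and $U_1U_2\ll B/c$. The equation becomes
$$a\,\mathrm Nu_1+\operatorname{Tr}(bu_1\bar u_2)+a'\,\mathrm Nu_2=k,\qquad\mathrm Nb-aa'=c^2.$$
The coefficients are divisible by $c$ and are $O(c^2)$.

If $a\ne0$, then $\mathrm N(au_1+\bar bu_2)=ak+c^2\,\mathrm Nu_2$. So each of the $O(B/c)$ values of $u_2$ allows $O(B^\epsilon)$ values of $u_1$.

If $a=0$, then $b/c$ is a unit and $u_2\ne0$. Write $u_2=tu$ with $t$ a positive integer and $u$ primitive. The admissible $u_1$ lie on a line and are spaced $\gg|u|$ apart. The total is
$$\ll\sum_t\sum_{0<|u|\le U_2/t}(1+U_1/|u|)\ll U_1U_2\log2B.\qquad∎$$

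Each $\sigma\in J_f$ equals $j(E_0/\Gamma)$, where $\Gamma$ is cyclic of order $f$ and generates $E_0[f]$ over $\mathcal O$. The subgroup $\Gamma$ is unique up to units, and $C_f=(\mathcal O/f)^\times/(\mathbb Z/f)^\times\mathcal O^\times$ acts on these subgroups by multiplication.

Suppose $p\ge5$ is inert, $p>3f/2$ and $v_p(\sigma)>0$. Then $\Gamma$ reduces to the kernel of some $\theta^{-1}(\alpha+\beta F)\in R$ with $\mathrm N\alpha+p\,\mathrm N\beta=3f$. As $\Gamma$ is not $\mathcal O$-stable, $\beta\ne0$. So $\beta$ is a unit, and we may take $\beta=1$. Thus
$$\mathrm N\alpha=3f-p,\qquad F=-\alpha\ \text{ on the reduction of }\Gamma,\tag{7.1}$$
and $\alpha$ determines $p$ and $\sigma$. In particular, $v_p$ vanishes on $J_f$ when $p>3f$.

**7.3. Lemma.** *Let $f\ne f'$ be large multiples of $c\ge2$ with $|f-f'|\le B\le f/10$. For any numbers $|a_p|\le1$ indexed by the inert primes in $[3f-B,3f)$,*
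$$\sum_{\chi\in\widehat C_c}\Bigl|\sum_pa_p\,\overline{v_p(u_{f,\chi})}\,v_p(u_{f',\chi})\Bigr|^2\le B^2f^{o(1)}.$$

**Proof.** Expand the inner sum over triples $(p,\sigma,\sigma')$ with $\sigma\in J_f$, $\sigma'\in J_{f'}$ and $v_p(\sigma)=v_p(\sigma')=3$. Let $g\in C_c$ be the class carrying $\Gamma[c]$ to $\Gamma'[c]$. Up to a factor of modulus one, the inner sum is $\sum_gn(g)\chi(g)$, where $|n(g)|$ is at most 9 times the number of triples with class $g$.

Fix $g$ and a representative $\tau\in(\mathcal O/c)^\times$. After adjusting $\Gamma'$ by a unit, $\Gamma'[c]=\tau\Gamma[c]$. Since $F\tau=\bar\tau F$, (7.1) gives $\alpha'\tau\equiv\bar\tau\alpha\pmod c$. Also $\mathrm N\alpha,\mathrm N\alpha'\le4B$ and $\mathrm N\alpha'-\mathrm N\alpha=3(f'-f)$. By Lemma 7.2, $|n(g)|\le f^{o(1)}B/c$. The result follows by Parseval. ∎

**7.4. Proposition.** *Let $S$ be a finite set of conductors $f\ge2$, and put $N=\sum_{f\in S}f$. Then $\operatorname{rel}(J_S)\le N^{2/3+o(1)}$.*

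**Proof.** Note that $|S|\ll N^{1/2}$. By Lemma 2.1 we may count relations one character at a time, and it suffices to treat the characters with $c(\chi)\sim C$. Discarding a vector $u_{f,\chi}$ lowers the count by at most one. So by (2.1), discarding a conductor costs at most $CN^{o(1)}$. If $C\le N^{1/6}$, we discard all conductors and are done.

Otherwise all the relevant conductors exceed $N^{1/6}$. Put
$$B_0=\begin{cases}CN^{1/6}&\text{if }C\le N^{1/3},\\ N&\text{if }C>N^{1/3},\end{cases}\qquad B_f=\min(X^{1-\kappa},B_0),\qquad T_f=T(f,B_f),$$
where $X$ is the scale of $f$. In both cases
$$\sum_{f\in S}B_f/C\ll N^{2/3}.\tag{7.2}$$

If $C\le N^{1/3}$, discard the at most $N^{2/3}/C$ conductors $f>CN^{1/3}$. The others have $B_f\ge X^{2/3}$. Discard also the exceptions in Lemma 7.1, of which there are at most $N^{o(1)}(CN^{1/3}/B_0)^2=N^{1/3+o(1)}$. If $C>N^{1/3}$, there are no exceptions. In either case the cost is at most $N^{2/3+o(1)}$, and now $|T_f|\ge B_f/(\log X)^3$ for every remaining $f$.

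At most $B_f/a$ elements of $T_f$ have $a\mid m$, so Lemma 3.2 applies. Discard $u_{f,\chi}$ whenever $\chi$ is exceptional for $T_f$. This costs at most $|S|N^{o(1)}$.

For each $\chi$, index a square matrix by the conductors $f$ for which $u_{f,\chi}$ remains, and set
$$M^\chi_{ff'}=\frac1{\Sigma_{f,\chi}}\sum_{p\in T_f}2^{-\omega(m)}\,\overline{v_p(u_{f,\chi})}\,v_p(u_{f',\chi}).$$
Here $\Sigma_{f,\chi}$ is chosen to make $M^\chi_{ff}=1$. By Lemma 3.1, $\Sigma_{f,\chi}\ge\frac92|T_f|$. Every relation among the remaining $u_{f,\chi}$ lies in the kernel of $M^\chi$.

The kernel of a matrix $I+E$ has dimension at most $\sum|E_{ij}|^2$, as one sees by applying $E$ to an orthonormal basis of the kernel. We use this after conjugating $M^\chi$ by the diagonal matrix with entries $W(f)=\exp(f^\kappa+f/B_0)$. The remaining number of relations is thus at most
$$\sum_\chi\sum_{f\ne f'}|M^\chi_{ff'}|^2\,\frac{W(f)^2}{W(f')^2}.$$
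There are three ranges.

1. If $f'<f-B_f$, then every $p\in T_f$ exceeds $3f'$, and $M^\chi_{ff'}=0$.
2. If $f'>f+B_f\log^2N$, then $W(f)/W(f')\le\exp(-\frac\kappa4\log^2N)$. The elements of $J_{f'}$ are algebraic integers with $\log|\sigma|\le O(f')$, so $|M^\chi_{ff'}|\le N^{O(1)}$. These terms contribute $o(1)$ in total.
3. Otherwise $W(f)/W(f')\ll1$. Fix $f$ and one of its $N^{o(1)}$ divisors $c\sim C$. This range contains at most $2B_f(\log N)^2/C$ multiples $f'\ne f$ of $c$. For each of them, Lemma 7.3 with $B=B_f\log^2N$ gives $\sum_{c(\chi)=c}|M^\chi_{ff'}|^2\le N^{o(1)}$.

By (7.2), the total is at most $N^{2/3+o(1)}$. ∎

## 8. Proof of Theorem 1.2

**8.1. The upper bound.** By Lemma 2.2 we may take $A=J_S$. Since $h(\Delta)=|\Delta|^{1/2+o(1)}$, we have $|S|\le N^{2/3+o(1)}$, and $|\Delta|\ll N^3$ for $\Delta\in S$. Let $S_0$ consist of the discriminants in $S$ of the form $-3f^2$. Their conductors sum to at most $N^{1+o(1)}$.

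Discard the $u_{\Delta,\chi}$ with $\Delta\notin S_0$ and $\chi\in B_\Delta$. By Lemma 2.1 and Proposition 6.2, a relation among the remaining vectors involves only $S_0$. So Proposition 7.4 gives
$$\operatorname{rel}(J_S)\le\operatorname{rel}(J_{S_0})+\sum_{\Delta\in S\setminus S_0}|B_\Delta|\ll_\epsilon N^{2/3+\epsilon}.$$

**8.2. Optimality.** Let $A$ consist of all non-zero singular moduli with $|\Delta|\le Y$, so that $N=Y^{3/2+o(1)}$. There are $\gg Y$ fundamental discriminants prime to 3 in this range. For each of them, the integer $\prod_{\sigma\in J_\Delta}\sigma$ has no prime factor above $3|\Delta|/4$, by [11, Corollary 1.6]. These integers therefore generate a group of rank $O(Y/\log Y)$. Hence $\operatorname{rel}(A)\gg Y=N^{2/3+o(1)}$. This completes the proof of Theorem 1.2. ∎

**8.3. Proof of Corollary 1.4.** Write $\Delta=Df^2$ and $X=|\Delta|^{1/2}$. We may assume that $X$ is large and $r\le X^{1-2\epsilon}$. The exponents of the relation define a function on $J_\Delta$ with support of size $r$. By the uncertainty principle for finite abelian groups, its Fourier transform is non-zero at $h(\Delta)/r$ or more characters. By (2.1), at least $h(\Delta)/2r$ of these are non-real and have $c(\chi)>f/(rX^\epsilon)$.

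Let $S$ be the set of discriminants $Df'^2<-3$ with $f'\le f$ and $(f,f')>f/(rX^\epsilon)$. Then $|S|\le rX^{\epsilon+o(1)}$. By Lemma 2.1, each of the characters above yields a non-trivial relation on $J_S$, and these relations are independent. So
$$\operatorname{rel}(J_S)\ge X^{1-o(1)}/r.$$
Theorem 1.2 bounds the left side by $(rX)^{2/3}X^{O(\epsilon)}$, which gives $X\ll r^{5+O(\epsilon)}$. If $D\ne-3$, Theorem 1.3 bounds it by $rX^{O(\epsilon)}$, which gives $X\ll r^{2+O(\epsilon)}$. ∎

The relations in 8.2 all come from the trivial character. Our methods leave the following open.

**8.4. Problems.** In Proposition 6.2, can $B_\Delta$ be taken to consist of the real characters alone once $|\Delta|$ is large? Does Theorem 1.3 extend to the discriminants $-3f^2$?
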